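# Approximating Longest Paths in Graph Streams with Few Passes

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *graph stream model*, an algorithm reads the edges of an $n$-vertex graph $G$ in sequential passes and can store only a small part of them. Konrad and Trehan studied **Longest Path** in one pass. For undirected graphs, they obtained an $\alpha$-approximation in space $\tilde O(n^2/\alpha)$, which gives a ratio of $n/\operatorname{polylog} n$ in semi-streaming space. They asked whether additional passes lead to longer paths.

We show that they do. For every $2\le D\le n$, polylogarithmically many passes and space $\tilde O(nD)$ suffice for a $(\log n)^{O(\log n/\log D)}$-approximation in undirected graphs, even if edges may be deleted. In particular:

1. For every constant $\delta>0$, there is a semi-streaming $n^{\delta}$-approximation algorithm.
2. For every constant $\epsilon>0$, there is a $\operatorname{polylog} n$-approximation algorithm with space $\tilde O(n^{1+\epsilon})$.

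To our knowledge, the best previous ratios in these two space regimes were $n^{1-o(1)}$ and $n^{1-\epsilon-o(1)}$, respectively.

## 1 Introduction

A graph streaming algorithm is *semi-streaming* if it uses space $\tilde O(n)=O(n\operatorname{polylog} n)$. Such algorithms find spanning trees and large matchings in few passes. Long paths have been harder to obtain, since whether an edge extends a path depends on all the vertices that the path has already used.

**The Longest Path Problem.** Let $\operatorname{lp}(G)$ be the length of a longest path in $G$. An $\alpha$-approximation is a path of length at least $\operatorname{lp}(G)/\alpha$.

Konrad and Trehan [KT25] gave a one-pass semi-streaming algorithm that finds a path whose length is a third of the average degree, and deduced an $\alpha$-approximation in space $\tilde O(n^2/\alpha)$. They also proved that one pass over an insertion-deletion stream requires space $\Omega(n^2/\alpha^3)$. Their second open question asks whether multi-pass semi-streaming algorithms can go beyond the average degree.

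We know of no better guarantee with polylogarithmically many passes, even for Hamiltonian graphs. The multi-pass algorithm of Kliemann et al. [KSS16] is a heuristic. Algorithms for maximum path cover [AFM25, AN26] find many disjoint paths, all of which may be short.

### 1.1 Our Results

**Theorem 1.** *Let $2\le D\le n$. In both the insertion-only and the insertion-deletion models, there is a randomized algorithm that makes $\operatorname{polylog} n$ passes over an undirected graph $G$, uses space $\tilde O(nD)$, and with high probability outputs a path of length at least*
$$\frac{\operatorname{lp}(G)}{(\log n)^{O(\log n/\log D)}}.$$

The hidden constants and exponents are absolute, and we have not optimized them. Setting $D=(\log n)^{O(1/\delta)}$ or $D=n^\epsilon$ gives:

**Corollary 1.** *For all constants $\delta,\epsilon>0$, polylogarithmically many passes suffice for an $n^\delta$-approximation in semi-streaming space, and for a $(\log n)^{O(1/\epsilon)}$-approximation in space $\tilde O(n^{1+\epsilon})$.*

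For example, a semi-streaming algorithm finds a path of length $n^{0.99}$ in every Hamiltonian graph. In insertion-deletion streams, multiple passes are necessary for Corollary 1: by the lower bound of [KT25], one-pass semi-streaming algorithms have ratio $\tilde\Omega(n^{1/3})$.

Like the algorithm of [KT25], ours takes exponential time. A polynomial-time polylogarithmic approximation would place NP in quasi-polynomial time [KMR97].

### 1.2 Our Techniques

**Algorithm.** We store a sparse subgraph $H$ and return its longest path. First, we find expanders in $G$ such that every unstored edge enters one of them. We represent each expander by a new node, a *hub*, which a closed walk may visit many times.

A vertex $t$ outside an expander keeps only a few of its edges into it. If a long path uses many such vertices, their stored edges may all lead into a small set. This obstacle is real: no subgraph with $\tilde O(n)$ edges preserves low-load assignments for all sets of such vertices at once [ABLLW25]. We use further passes to learn which of them matter.

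The algorithm works in levels. At each level, it packs closed walks, called *petals*, that collect weight from the previous level. It packs them separately in each part of a hierarchy of balanced separators, which keeps the total overlap polylogarithmic. A large packing becomes a single weighted item at the next level. The required edges are found by sampling and doubling, following Clarkson [Cla95] and Assadi [Ass24].

**Analysis.** We first show that the weight of a longest cycle survives from level to level, until it is collected by a closed walk that visits each hub only a few times.

We then expand the items on this walk. Their petals may cross one another and the walk itself. We extract disjoint cycles from them and merge these by deleting short arcs. Such patching goes back to Karp [Kar79]. The closest work is by Segal and Verstraëte [SV26] and Ma and Zhao [MZ26], who merge cycles under toughness-type conditions. We prove a weighted version, and show how to apply it inside a region while preserving the walk outside.

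Last, we replace visits to hubs by disjoint paths in the expanders. This uses random walks and the Local Lemma, as in Broder, Frieze and Upfal [BFU99].

### 1.3 Outline

Section 2 fixes notation and lists known facts. Section 3 gives the algorithm and derives Theorem 1 from three lemmas, which are proved in Sections 4, 5 and 6. Section 7 lists open problems. Two technical lemmas are proved in the appendix.

## 2 Preliminaries

### 2.1 Streaming Models and Parameters

We use the models of [KT25]. The graph at the end of the stream is simple, and intermediate edge multiplicities are non-negative and polynomially bounded.

We assume that $n$ is large and put $\ell=\lceil\log_2 n\rceil$. For a sufficiently large constant $C_0$, let
$$k=\max\{\ell^{C_0},\lfloor D^{1/5}\rfloor\},\qquad K=k^5,\qquad d=\lceil\log n/\log k\rceil,$$
$$\Delta=\ell^8,\qquad \beta=\ell^{33},\qquad b=\ell^{37}.$$
Then $2d+1\le\ell$, and our target ratio is $\ell^{O(d)}$. Constants in $O(\cdot)$ in the approximation analysis do not depend on $C_0$.

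We add to $G$ a vertex adjacent to all others and still write $n$ for the number of vertices. Deleting this vertex from the output loses a constant factor; we also remember one original edge in case the output is very short. It therefore suffices to find a path on $L/\ell^{O(d)}$ vertices, where $L$ is the length of a longest cycle.

### 2.2 Networks and Tours

A *network* is a multigraph whose *nodes* are the *vertices* of $G$ and some additional *hubs*. No two hubs are adjacent. Our networks have at most $n^2$ nodes.

Subgraphs of a network are *disjoint* if they share no vertex. They may share hubs, but they cannot share an edge. A *tour* is a connected subgraph in which every vertex has degree 2 and every hub has even degree. A single hub is a tour.

We write $\partial Y$ for the set of edges leaving a node set $Y$. Two nodes are *$\kappa$-connected* if no set of fewer than $\kappa$ edges separates them. This is an equivalence relation, and we call its classes *$\kappa$-classes*.

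### 2.3 Known Facts

Besides Chernoff bounds, Menger's theorem, LP duality and the integrality of flows, we use the following.

* **F1 (bucketing).** Among $n^{O(1)}$ non-negative numbers, those in some range $[2^i,2^{i+1})$ carry an $\Omega(1/\ell)$ fraction of the sum.
* **F2.** A multigraph with $q\le n^{O(1)}$ nodes and at least $xq$ edges, $x\ge2$, has a subgraph of minimum degree greater than $x$. That subgraph has a cycle of length $O(\ell)$, possibly a loop or two parallel edges.
* **F3.** If every component of a graph has an even number of marked nodes, then some forest in it has odd degree exactly at the marked nodes.
* **F4** [Kar99]. A $\kappa$-edge-connected multigraph on $q$ nodes has $q^{O(c/\kappa)}$ cuts of size at most $c$.
* **F5** [KRV09]. Suppose that a perfect matching is prescribed across every bisection of a set of even size $q$. Then there are $O(\log^2q)$ bisections whose matchings together form a multigraph of edge expansion $\Omega(1)$.
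* **F6 (Local Lemma)** [MR02]. Consider finitely many events, each of probability at most $1/8$, determined by independent variables. If, for each event, the events sharing a variable with it have total probability at most $1/4$, then some outcome avoids them all.

## 3 Algorithm

### 3.1 Hubs

**Definition 1 (Router).** A *router* is a graph on a set $R$ with $|R|\ge2$ such that, for some $\Lambda\ge K$, all degrees are at most $\Lambda$ and every $Y\subseteq R$ satisfies
$$|\partial Y|\ge\ell^{-8}\Lambda\min\{|Y|,|R\setminus Y|\}.$$

**Lemma 1.** *Every graph with $n$ vertices and $m\ge2nK$ edges contains vertex-disjoint routers, with a map $f$ from vertices to these routers, such that $\Omega(m/\ell^2)$ edges $tr$ satisfy $r\in f(t)$.*

The proof is in the appendix.

Initially, all edges are *uncovered*. While more than $2nK$ edges are uncovered, we store a uniform sample of $2nK$ of them and apply Lemma 1 to it. We create a hub $X$ for each router and denote the router's vertex set by $R_X$. Every uncovered edge $tr$ with $r\in R_X=f(t)$ becomes covered and gets the *label* $(t,r,X)$. If both orders of its ends qualify, we break the tie by a fixed rule.

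There are at most $(n+1)^{2n}$ choices for the vertex sets and the map. By Chernoff and union bounds, with high probability each iteration covers an $\Omega(1/\ell^2)$ fraction of the uncovered edges. Hence there are at most $s=O(\ell^3)$ iterations.

The *list* $(t,X)$ consists of the edges labeled $(t,\cdot,X)$. We store all remaining uncovered edges, and $K$ edges of each list, or the whole list if it is shorter. Let $H_0$ be the graph stored so far. Each vertex lies in at most $s$ routers and has at most $s$ lists, so $H_0$ has $\tilde O(nK)$ edges.

For $H_0\subseteq H\subseteq G$, the network $N(H)$ consists of $H$, the hubs, and the following edges:

* two parallel edges between $X$ and each $r\in R_X$;
* two parallel edges, called *ports*, between $X$ and each $t\notin R_X$ whose list $(t,X)$ has at least $K$ edges.

The *load* of a subgraph is the largest number of ports that it contains at one hub. Put $N_0=N(H_0)$.

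### 3.2 Territories and Petals

Give each vertex capacity 1 and each hub capacity $k$. The components of $N_0$ are *territories*. For a territory $U$, let $S_U\subseteq U$ be a set of minimum capacity such that all components of $N_0[U]-S_U$ have at most $|U|/2$ nodes. These components are again territories. The territories form a laminar family, and each node lies in at most $3\ell$ of them. Let $U^+$ be the union of $U$ and the sets $R_X$ with $X\in U$.

The *items* of level 0 are the vertices, each of weight 1. The items of level $j\ge1$ are territories, selected and weighted by the algorithm. We write $w(\cdot)$ for weight.

The only *anchor* of a level-0 item is the vertex itself. An anchor of a territory $U$ is a hub $X\in U$ with $k$ disjoint paths to $S_U$ in $N_0[U]$; this includes every hub of $S_U$. A tour $Q$ *collects* an item if it contains one of its anchors. Let $w_j(Q)$ be the total weight of the level-$j$ items that $Q$ collects.

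**Definition 2 (Petal).** A *$(U,\lambda)$-petal* of level $j$ consists of:

1. a tour $\pi$ in $N(H)[U^+]$ with a distinguished hub, its *base*;
2. $b$ paths in $N(H)[U^+]$ from the base to $S_U$, its *stems*, with each vertex on at most two stems;
3. a set $I(\pi)$ of level-$(j-1)$ items, contained in $U$ and collected by $\pi$, with $\lambda/2\le w(I(\pi))\le2\lambda$.

The union of the tour and the stems must have load at most $k^4$.

We regard vertices, items and hubs as separate resources. A petal uses one unit of each vertex on its tour or stems, one unit of each item in $I(\pi)$, and $c/k^4$ units of a hub at which it has $c$ ports. A *bundle* is a multiset of $(U,\lambda)$-petals that uses at most $\ell^2$ units of each resource.

A *price vector* assigns non-negative multiples of $n^{-4}$ to the resources so that every $(U,\lambda)$-petal costs at least 1. If the minimum sum of a price vector is $\nu$, then
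$$\text{there is a bundle with at least }\nu-2\text{ petals.}\tag{1}$$
Indeed, LP duality gives a fractional packing of value at least $\nu-1$ that uses each resource at most once. Draw $\lfloor\nu-1\rfloor$ petals independently in proportion to it, and apply a Chernoff bound.

### 3.3 Sampling-based Algorithm

> **Algorithm 1.**
>
> 1. Compute the hubs, the graph $H:=H_0$, and the territories.
> 2. For $j=1,\dots,2d+1$:
>    * In parallel for every territory $U$ and every $\lambda\in\{1,2,4,\dots\}$ with $\lambda\le n$, give *importance* 1 to each edge labeled with a hub in $U$. Then repeat $b\ell^2$ times:
>      1. Draw $n_UKb\ell^2$ of these edges independently, in proportion to importance, and add them to $H$.
>      2. Compute a price vector of minimum sum. Let $Z$ be the set of vertices of price at least $1/(8b)$.
>      3. Call a list $(t,X)$ *poor* if fewer than $K$ of its stored edges lead to $R_X\setminus Z$. In each poor list, double the importance of the unstored edges that lead to $R_X\setminus Z$.
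>    * For each $U$ that now has a bundle of at least $k$ petals, choose such a bundle $\mathcal B$, and its $\lambda$, to maximize $\lambda|\mathcal B|$. Make $U$ an item of level $j$ with bundle $\mathcal B$ and weight $\lambda|\mathcal B|/\ell^4$.
> 3. Return a longest path of $H$.

Here $n_U$ is the sum, over the hubs $X\in U$, of $|R_X|$ and the number of lists at $X$. Note that $\sum_Un_U=\tilde O(n)$.

An item lies in $I(\pi)$ for at most $3\ell^3$ petals of the chosen bundles. It follows that the total weight of each level is at most $n$. Every item has weight at least 1, and every petal $\pi$ in the bundle of an item $U$ satisfies
$$w(I(\pi))\le2\lambda\le w(U).\tag{2}$$

The analysis consists of three lemmas.

**Lemma 2.** *With high probability, there are a level $j$ and a tour $Q^*$ in $N_0$ of load at most $k^4$ with $w_j(Q^*)\ge L/\ell^{O(d)}$.*

**Lemma 3.** *For every level $j$ and every tour $Q^*$ in $N_0$ of load at most $k^4$, the network $N(H)$ has a tour of load at most $K$ with at least $w_j(Q^*)/\ell^{O(d)}$ vertices.*

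**Lemma 4.** *If $N(H)$ has a tour of load at most $K$ with $m$ vertices, then $H$ has a path with at least $m/\ell^{O(d)}$ vertices.*

### 3.4 Implementation in Streaming Models

*Proof of Theorem 1.* Lemmas 2–4 give the ratio $\ell^{O(d)}$.

The algorithm has polylogarithmically many sampling rounds, and each stores $\tilde O(nK)=\tilde O(nD)$ edges. We keep all routers, maps $f$ and sets $Z$, and the round in which each edge was stored. From these, the label and the importances of an arriving edge can be computed.

In insertion-only streams, each round takes one pass by reservoir sampling. In insertion-deletion streams, we use $\ell_0$-samplers [JST11], which return a uniform surviving edge with polynomially small error in polylogarithmic space. For sampling in proportion to importance, we keep a counter and separate samplers for each of the at most $b\ell^2+1$ importance values. For distinct edges, we take $O(\ell)$ times more samples and discard repetitions.

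All other steps are exhaustive searches over objects of $\tilde O(nK)$ bits, so they respect the space bound. ∎

## 4 From a Longest Cycle to a Heavy Tour

In this section, we prove Lemma 2.

### 4.1 A Tour with Backups

**Lemma 5.** *$N_0$ has a tour $Q_0$ with at least $L/2^{O(d)}$ vertices and the following property. At each hub $X$, all but at most $k^2$ of its ports $tX$ have a* backup*: a vertex $r\notin Q_0$ such that $tr$ is in the list $(t,X)$. Distinct ports have distinct backups.*

*Proof.* Let $P$ be a longest cycle. If $P\subseteq H_0$, we are done. Otherwise, replace each edge of $P$ outside $H_0$, labeled $(t,r,X)$, by the path $t,X,r$. Cutting at the hubs gives *segments*. We view them as the edges of a multigraph on hubs, which has an Euler circuit in the order of $P$. Each segment is weighted by its number of vertices, and nodes have weight 0.

Every end of a segment comes from a replaced edge $(t,r,X)$ and sits at $t$ or at $r$. Let each vertex of $P$ independently pick itself or one of its two neighbors on $P$, uniformly at random. An end is *lucky* if $r$ picked the vertex at which the end sits.

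*Shrinking.* We repeat the following deterministic stage until all degrees are at most $2k$.

1. Remove each node of degree at most $2k$ by concatenating edges along the circuit, and move its weight to one edge through it. There remain $q$ nodes and more than $kq$ edges.
2. Split the nodes repeatedly along cuts with fewer than $\ell^3$ edges, until each part is a single node or induces an $\ell^3$-edge-connected graph. Fewer than $\ell^3q$ edges join different parts.
3. Contract each part and delete its inner edges, including loops. The new node gets the weight of the part's nodes plus $1/100$ of the weight of its inner edges.

Each stage reduces the number of edges by a factor of at least $\sqrt k$. So there are at most $2d$ stages, and the final weight is at least $L/100^{2d}$.

In each part, call the $\ell^2$ heaviest inner edges *heavy*. Color every other inner edge with two lucky ends red or blue by a fair coin.

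The edges of a stage span disjoint intervals of segments, and there are more than two of them. So the two ends of an edge depend on different vertices $r$, unless the edge is the one-vertex segment $r$. In either case, both ends are lucky with probability at least $1/9$. Each edge shares a random pick with at most four others, so the edges split into five mutually independent families. With high probability, the following therefore hold in every part:

* The red edges connect the part, and so do the blue edges. This follows from F4, applied to the part without its heavy edges.
* The heavy and red edges carry at least $1/100$ of the inner weight. Either the heavy edges carry half of it, or each other edge carries at most a $1/\ell^2$ fraction of the rest and a Chernoff bound applies.

Fix such an outcome.

*Expanding.* Start with the entire final multigraph and undo the stages, maintaining a connected subgraph with even degrees. When a node of this subgraph is expanded into a part, add the heavy and red edges, and correct the parities with blue edges using F3. The weight never decreases. We end with a tour $Q_0$ made of whole segments.

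An unlucky end of $Q_0$ at $X$ either is an end of a heavy edge, or was present when the node containing $X$ was removed or the process stopped. Hence there are at most $4d\ell^2+2k\le3k$ such ends.

Consider a port of $Q_0$ that comes from $(t,r,X)$. If its end is lucky and $r\notin Q_0$, let $r$ be its backup. Since $r$ picks only one vertex, backups are distinct. If its end is lucky and $r\in Q_0$, then $Q_0$ contains the unlucky end at $r$ of the same replaced edge. So at most $6k\le k^2$ ports at $X$ have no backup. ∎

### 4.2 The Algorithm Finds Large Bundles

A *$(U,\lambda)$-draft* is a subgraph of $Q_0$ satisfying items 1–3 of Definition 2, with pairwise disjoint stems and $w(I(\pi))\ge\lambda$. At most $4b$ of its ports, all with backups, are declared *open*. Drafts are *compatible* if they are pairwise disjoint, have disjoint item sets, and together contain at most $k^4$ non-open ports at each hub.

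**Lemma 6.** *With high probability, the following holds for all $j,U,\lambda$. If there are $m$ compatible $(U,\lambda)$-drafts of level $j$, then at the end of level $j$ there is a bundle of at least $m/(20b)-2$ $(U,\lambda)$-petals.*

*Proof.* The set of edges doubled in a round misses that round's sample. It is determined by the vertices of $Z$ in the routers of $U$, the poor lists, and fewer than $K$ stored edges per poor list. This leaves $2^{O(n_UK\ell)}$ possibilities. By a union bound, with high probability every doubled set carries at most a $1/(16b)$ fraction of the total importance.

By (1), it suffices to show that the sum $\nu$ of the prices reaches $m/(20b)$ in some round. Suppose it does not, and fix a round. Ignoring open ports, the drafts have total cost at most $\nu$, so at most $2\nu$ of them cost $1/2$ or more. At most $|Z|\le8b\nu$ drafts have a backup in $Z$. At least $m/2$ drafts therefore have neither defect.

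We claim that each of these has an open port whose backup edge is doubled in this round. Otherwise, for each open port $tX$, either its backup edge $tr$ is stored or its list is not poor. In the first case, replace the port by the path $t,r,X$. Handle the remaining open ports one at a time. For each, $t$ has $K$ stored neighbors in $R_X\setminus Z$.

* If the port is on a stem, route it through a neighbor not used in an earlier replacement. Each vertex stays on at most two stems. We shorten the stems to paths at the end.
* If the port is on the tour and some neighbor is off the current tour, use that neighbor.
* Otherwise, the $K$ neighbors cut an Euler circuit of the tour into $K$ arcs. Mark one visit to the base, and place each item at one visit to an anchor. Some two consecutive arcs contain in their interior neither the mark nor more than a $3/K$ fraction of the weight. Replace these two arcs by a passage through $X$. This frees the neighbor between them, which we use if the port is still present.

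The remaining items have weight at least $\lambda(1-3/K)^{4b}\ge\lambda/2$. We have thus built a petal of cost less than $1/2+4b/(8b)=1$, a contradiction. The claim follows.

The open ports have at most $4bm$ backup edges, and at least $m/2$ of them are doubled in each of the $b\ell^2$ rounds. So one of them reaches importance $2^{\ell^2/8}$. But the total importance is at most $n^2e^{\ell^2/16}$, which is smaller. ∎

### 4.3 Reducing the Number of Busy Hubs

A hub is *busy* in a tour if its degree exceeds $k^4$. From now on, assume the conclusion of Lemma 6.

**Lemma 7.** *Let $Q\subseteq Q_0$ be a tour with $q\ge1$ busy hubs, and let $j\le2d$. There is a tour $Q'\subseteq Q$ with at most $3q/k$ busy hubs such that*
$$\max\{w_j(Q'),w_{j+1}(Q')\}\ge w_j(Q)/\ell^{O(1)}.$$

*Proof.* Cut an Euler circuit of $Q$ at the busy hubs into *strands*. They form a connected multigraph with even degrees on $q$ nodes. Any set of at most $k^3q$ strands extends to a tour through all busy hubs with at most $(k^3+2)q$ strands: add a spanning tree, and correct the parities by applying F3 to the unused strands. Such a tour has at most $3q/k$ busy hubs.

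Assign each collected level-$j$ item to a strand containing one of its anchors. By F1, there is a power of two $\lambda$ such that the strands of weight in $[\lambda,2\lambda)$ carry $\Omega(w_j(Q)/\ell)$. Let $m$ be their number. If $m\le k^3q$, we extend them to the required tour.

Suppose that $m>k^3q$. Assign each of these strands to the smallest territory $U$ containing it. The strand then meets $S_U$. Let $U$ receive $m_U$ strands and contain $q_U$ busy hubs. Call $U$ *full* if $m_U>k^2q_U$. Since $\sum_Uq_U\le3\ell q$, the full territories receive at least $m/2$ strands.

Fix a full $U$. An item on one of its strands is either contained in $U$ or is one of the at most $3\ell$ territories containing $U$. Discard the strands with an item not contained in $U$.

While at least $m_U/2$ strands remain, F2 gives a subgraph of minimum degree greater than $k^2/2$. In it, take a cycle of $O(\ell)\le b$ strands, a hub on this cycle, and $b$ further strands at that hub. These give a draft of level $j+1$:

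* the tour is the cycle, and the items are those of one of its strands;
* the stems are paths to $S_U$ inside the further strands;
* the open ports are its ports at busy hubs that have backups.

Remove these strands and repeat. We obtain at least $m_U/(5b)$ drafts. They are compatible, since there are at most $k^2$ non-open ports at a busy hub and at most $k^4$ at any other hub. Each base is also an anchor of $U$, since it has more than $k$ strands that meet $S_U$.

By Lemma 6, $U$ has a bundle of at least $m_U/(200b^2)\ge k$ petals. So it becomes an item of level $j+1$ of weight at least $\lambda m_U/\ell^{O(1)}$. Any tour through all busy hubs collects all full territories. We obtain $Q'$ by extending the empty set of strands. ∎

*Proof of Lemma 2.* Start with $Q_0$ and $j=0$. Apply Lemma 7 repeatedly, increasing $j$ when the second weight is the larger. After at most $2d+1$ steps, no hub is busy, and so the load is at most $k^4$. ∎

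## 5 From a Heavy Tour to a Long Tour

In this section, we prove Lemma 3.

### 5.1 A Network of Small Degree

We use the following lemma, proved in the appendix.

**Lemma 8.** *For every territory $U$, there is a subgraph $W_U\subseteq N_0[U]$ in which each node $x$ has degree $O(\ell^2)\operatorname{cap}(x)$, and in which every node set $Y$ satisfies*
$$\min\{\operatorname{cap}(S_U\cap Y),\operatorname{cap}(S_U\setminus Y)\}\le O(\ell^2)|\partial Y|+1.$$

For each level-$j$ item collected by $Q^*$, fix an anchor on $Q^*$. For each petal $\pi$ in a chosen bundle and each item of $I(\pi)$, fix an anchor on $\pi$. From now on, "anchor" refers to these choices, and petals are distinguished by their places in the chosen bundles.

Let $\Gamma$ be the union of $Q^*$, all graphs $W_U$, all these petals with their stems, and the $k$ paths of each hub anchor. A vertex lies in $O(\ell^4)$ sets $U^+$, and so in $O(\ell^7)$ petals over all levels. Each node lies on the path systems of $O(\ell^5)$ anchors. It follows that:

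* every vertex has degree at most $\Delta$ in $\Gamma$ and lies on fewer than $\Delta$ petals;
* $\Gamma$ has load $O(\ell^4k^4)\le K$.

Boundaries and connectivity below refer to $\Gamma$ unless stated otherwise.

**Lemma 9.** *Let $X$ be an anchor of an item $U$ of positive level.*

1. *The base of every petal of $U$ is $2\beta$-connected to $X$.*
2. *If $X\in Y$ and $|\partial Y|\le\sqrt k$, then all but a $k^{-1/4}$ fraction of the petals of $U$ have their tours inside $Y$.*

*Proof.* Let $X\in Y$ and $|\partial Y|\le c$, where $1\le c\le\sqrt k$. By Lemma 8, one side of the cut contains no hub of $S_U$ and at most $\ell^3c$ vertices of $S_U$. Let $\Xi$ consist of these vertices and one vertex of each cut edge, so that $|\Xi|\le2\ell^3c<k$. Every path from that side to $S_U$ meets $\Xi$. Since $X$ has $k$ disjoint paths to $S_U$, that side is the complement of $Y$.

If a base lies outside $Y$, then all its stems meet $\Xi$. Hence $b\le2|\Xi|$, which gives $c\ge2\beta$ and proves the first statement.

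If the tour of a petal is not inside $Y$, then the tour or a stem meets $\Xi$. This happens for at most $\ell^2|\Xi|\le k^{3/4}$ of the at least $k$ petals. ∎

### 5.2 Merging Tours

**Lemma 10.** *Let $\Gamma'\subseteq\Gamma$, let $X$ be a hub, and let $F\subseteq\Gamma'$ contain $X$. Suppose that each component of $F$ is a tour that cannot be separated from $X$ in $\Gamma'$ by fewer than $\beta$ edges. Then, for any non-negative node weights $\omega$, $\Gamma'$ has a tour through $X$ of weight at least $\omega(F)/2$.*

*Proof.* We maintain $\beta'\ge\beta/2$ *tokens* on the nodes of each component, such that the tokens of one component have edge-disjoint paths to $X$. Initially $\beta'=\beta$. Let $g=\Delta\ell^4$.

We describe a round that reduces the number $q\ge2$ of components by $\Omega(q/(\Delta\ell^2))$, and by at least one. It loses an $O(1/g)$ fraction of the weight and of $\beta'$. After $O(\Delta\ell^3)$ rounds, one component remains, and the lemma follows.

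*Connectors.* Number the components with $2\ell$ bits. For each bit, consider disjoint paths between tokens of components that differ in this bit, with each token used at most once. Let $\nu$ be the largest size of such a family over all bits. By Menger's theorem, deleting some set $Y$ of at most $2\ell\nu$ tokens and vertices disconnects the tokens of different components.

For at least $q-1$ components, no surviving token is then connected to $X$. Charge each token of these components to itself if it is in $Y$, and otherwise to the first vertex of $Y$ on its path. A vertex is charged by at most $\Delta$ tokens sitting on it. It is also charged at most once through each incident edge, because the other end of that edge determines the component. Thus $(q-1)\beta'\le2\Delta|Y|$, and so $\nu\ge q\beta'/(8\Delta\ell)$.

Follow each of the $\nu$ paths from one end until it first meets another component. Keep only the part after its last node in the starting component. This is a *connector*, owned by the starting component. Each component owns at most $\beta'$ connectors.

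Divide the components into *guests* and *hosts* so that at least a quarter of the connectors go from a guest to a host. With $\mu=1/(64\Delta\ell)$, there are then $M\ge\mu q$ guests that each own at least $\mu\beta'$ such connectors.

*Short arcs.* Write each component as an Euler circuit, starting at $X$ if it contains $X$. Place each node weight, token and connector end at one visit to its node. Order the connector ends along the circuit, breaking ties arbitrarily.

On each of the $M$ guests, group these ends into runs of $g$ consecutive ones. There are $\Omega(\mu\beta/g)=\Omega(g)$ runs. So some run has only an $O(1/g)$ fraction of both the weight and the tokens strictly inside it. Keep only the connectors of that run, $gM$ in total.

On each host, group the ends of the kept connectors into runs of 8. This leaves out at most $7q\le gM/4$ ends. Discard the runs with weight more than $32\omega(F)/(gM)$ strictly inside, which loses at most $gM/4$ further ends.

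The remaining connectors form a bipartite multigraph between guests and host runs. It has at least $gM/2$ edges, at most $M+gM/8$ nodes, and maximum degree at most $g$. Applying F2 greedily while $3gM/8$ edges remain, we find $\Omega(M/\ell)$ node-disjoint cycles in it, and at least one.

*Patching.* Process these cycles one at a time. Add the connectors of the cycle. At each of its guests and host runs, cut out the part of the circuit between the two connector ends. If both ends sit at the same visit to a hub, just split the circuit there. All degrees remain even, vertices keep degree 2, and $X$ survives.

A cycle with $i$ guests affects at least $i+1$ circuits. It produces at most $i$ circuits, because each new circuit contains the entire remainder of one of these guests. So every patch reduces the number of circuits.

Each new circuit inherits the surviving tokens of a guest. At most $M$ host runs are cut, so the total loss of weight is $O(\omega(F)/g)$. Circuits that share a hub form one component, which only reduces the count further. ∎

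### 5.3 Inserting Petals into a Region

An *$\Omega$-modification* of a tour $Q$ is a tour in $\Gamma$ that contains every node of $Q$ outside $\Omega$. Let $\rho=20\beta^2$ and $\gamma=\Delta\rho$.

**Lemma 11.** *Let $Q\subseteq\Gamma$ be a tour through a hub $X\in\Omega$, where $|\partial\Omega|\le\kappa$. Let $\mathcal P$ be a set of petals whose bases are $2\beta$-connected to $X$. Each petal places non-negative weights on the nodes of its tour, and all these weights sum to 1. Suppose that, for every $Y\ni X$ with $|\partial Y|\le\gamma\kappa$, the petals with tours inside $Y$ have weight at least $1/2$.*

*Then $Q$ has an $\Omega$-modification whose nodes in $\Omega$ have weight at least $\ell^{-O(1)}$.*

*Proof.* **Step 1: Clearing the region.** Temporarily subdivide each edge of $\partial\Omega$ by a new vertex. By Menger's theorem, there is a set $T$ of at most $\kappa$ vertices that separates the new vertices from $X$ and has disjoint paths to $X$. These paths run through the component $\Omega_1\subseteq\Omega$ of $X$ in $\Gamma-T$.

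Delete $\Omega_1$ from $Q$, and then delete isolated vertices. No original node outside $\Omega$ is lost. Let $T_1\subseteq T$ be the vertices left with degree 1. Every remaining component contains one of them. So adding any disjoint paths from $T_1$ to $X$ through $\Omega_1$ gives a tour. If nothing remains, we take the tour $X$.

**Step 2: Many routes for each vertex of $T$.** We maintain:

* a vertex set $T'$ and the component $\Omega'\subseteq\Omega_1$ of $X$ in $\Gamma-T'$;
* paths from $T'$ to $X$ through $\Omega'$, called *legs*, that share no vertices other than their starts, with at least one leg at each vertex of $T'$;
* disjoint connected subgraphs $A_\tau$, $\tau\in T$, that cover $T'$, where $A_\tau$ contains $\tau$ and otherwise lies in $\Omega_1\setminus\Omega'$.

Initially, $T'=T$ and $A_\tau=\{\tau\}$. Suppose that fewer than $\rho$ legs start in some $A_\tau$, and choose $v\in T'\cap A_\tau$. Give each vertex of $T'$ a supply equal to its number of legs, and give $v$ one more. Try to route these supplies to $X$ through $\Omega'$, with capacity 1 on the vertices of $\Omega'$ and no other capacities.

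If this succeeds, $\tau$ gains a leg. Otherwise, the current legs form a maximum flow. A minimum cut then consists of sources other than $v$ and vertices of $\Omega'$, and it meets every leg exactly once. Make this cut the new $T'$, and move the initial part of each leg into its $A_\tau$. The invariants are preserved, and $\Omega'$ shrinks.

The process therefore ends with exactly $\rho$ legs for each $\tau$, and then $|\partial\Omega'|\le\Delta\rho\kappa=\gamma\kappa$. From now on, we remove the starting vertex from each leg. The legs are then pairwise disjoint and lie in $\Omega'$.

**Step 3: Pieces.** Choose $\Omega''\subseteq\Omega'$ containing $X$ with $|\partial\Omega''|$ minimum. Keep only the petals with tours inside $\Omega''$. They have weight at least $1/2$. By minimality, every $Y\subseteq\Omega''\setminus\{X\}$ sends at least half of $\partial Y$ to $\Omega''\setminus Y$. So the bases of the kept petals are $\beta$-connected to $X$ in $\Gamma[\Omega']$.

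Call the legs and the kept tours *threads*. Each vertex, and hence each edge, lies on at most $\Delta$ threads. Call a node set *thick* if it cannot be separated from $X$ in $\Gamma[\Omega']$ by fewer than $\beta$ edges. A set that is not thick meets fewer than $\Delta\beta$ threads, since each of them must cross the separating cut.

List the visits of each kept tour along an Euler circuit, ending at its base, and place each weight at one visit. Split the list greedily into shortest thick runs, called *pieces*. This leaves no remainder, because the base alone is thick. A piece without its last node is not thick. Hence the vertices of a piece lie on at most $\sigma=2\Delta\beta$ threads.

**Step 4: Sampling.** For each $\tau\in T_1$, *reserve* one of its $\rho$ legs uniformly at random. Independently, *sample* each thread with probability $1/(10\sigma)$. Let $\Gamma'$ be $\Gamma[\Omega']$ without the vertices of the reserved legs. A piece $z$ of a tour $\pi$ is *good* if:

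1. $\pi$ is sampled, and no other thread through a vertex of $z$ is sampled or reserved;
2. either $\pi$ has no vertex on a reserved leg, or, in both directions from $z$, it reaches a vertex of a sampled unreserved leg before any vertex of a reserved leg;
3. $z$ cannot be separated from $X$ in $\Gamma'$ by fewer than $\beta$ edges.

We claim that $z$ is good with probability at least $1/(20\sigma)$. Fix $\beta$ edge-disjoint paths from $z$ to $X$ in $\Gamma[\Omega']$. Counting only meetings at vertices, consider the following legs, taking all of them whenever there are fewer than stated:

* the legs that meet $z$;
* the first $100\sigma$ distinct legs met in each direction along $\pi$;
* the first $\beta$ distinct legs met on each of the $\beta$ paths.

There are at most $2\beta^2$ of them, so with probability at least $0.9$ none is reserved.

In that case condition 3 holds. Indeed, any set of fewer than $\beta$ edges misses one of the paths. That path either lies in $\Gamma'$, or meets $\beta$ unreserved legs before leaving $\Gamma'$, and the edge set also misses one of those legs.

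Given that $\pi$ is sampled, with probability at least $0.9$ no other thread through a vertex of $z$ is sampled. If $\pi$ meets fewer than $100\sigma$ legs, then none of them is reserved and condition 2 holds. Otherwise, in each direction one of the first $100\sigma$ legs is sampled, except with probability at most $e^{-10}$. A union bound proves the claim. Fix an outcome in which the good pieces have weight at least $1/(40\sigma)$.

**Step 5: Disjoint tours.** Form the union of the sampled tours and the sampled unreserved legs, with a separate copy of an edge for each thread that uses it. Delete the vertices of reserved legs. Replace each good piece by a new node of degree 2, detaching its visits from their hubs. Condition 1 makes this possible.

By condition 2, each new node lies on a cycle. So a uniformly random subgraph with even degrees contains it with probability $1/2$. Choose such a subgraph with at least half of the good weight, and orient it along Euler circuits.

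Sending $1/\Delta$ along each edge gives a circulation with throughput at most 1 at every vertex. By integrality, some $0/1$ circulation with this property contains new nodes of total weight at least $1/(80\sigma\Delta)$. Restore the pieces. If two copies of one edge are used, then any vertex on that edge has no other edges and lies in no good piece; delete both copies.

We now have a subgraph of $\Gamma'$ whose components are tours. Keep the components that contain a good piece, and add $X$. By condition 3 and Lemma 10, $\Gamma'$ has a tour through $X$ of weight at least $1/(160\sigma\Delta)$.

Finally, connect each $\tau\in T_1$ to $X$ through $A_\tau$ and its reserved leg. By Step 1, this completes the remainder of $Q$ to a tour through $X$ with no vertex in $\Gamma'$. The union of the two tours is the required modification. ∎

### 5.4 Expanding All Levels

**Lemma 12.** *Given distinct $\kappa$-classes of $\Gamma$ with non-negative weights, some of them, with an $\Omega(1/\ell)$ fraction of the weight, can be placed in separate, non-overlapping node sets with at most $4\kappa$ boundary edges each.*

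*Proof.* By F1, pass to $q$ classes whose weights are within a factor of 2. Start with the set of all nodes. While a part contains two of the classes, split it along a cut of $\Gamma$ with fewer than $\kappa$ edges. No class is ever split, and fewer than $\kappa q$ edges are cut. So at least half of the $q$ parts have at most $4\kappa$ boundary edges. ∎

Let $\kappa_i=8\beta(6\gamma)^i$. Let $i^*$ be the largest index with $\kappa_{i^*}\le\sqrt k$, and put $\theta=1/i^*$. Then $\theta=O(\log\ell/\log k)$, and so $n^\theta=\ell^{O(d)}$.

For a non-empty set $I$ of items of one level, define a random *descent*. Choose an item of $I$ in proportion to weight. While the current item has positive level, choose a uniform petal $\pi$ of its bundle, and move to an item of $I(\pi)$ in proportion to weight. This item comes with its anchor on $\pi$. Let $p_I$ be the distribution of the final vertex.

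Every item $U$ is reached with probability at most $w(U)/w(I)$. Indeed, by induction, each of the at most $3\ell^3$ petals leading to it contributes at most $2w(U)/(\ell^4w(I))$. In particular,
$$p_I(v)\le1/w(I)\quad\text{for every vertex }v.\tag{3}$$

**Lemma 13.** *There is a constant $c_1$ with the following property. Let $Q\subseteq\Gamma$ be a tour, let $|\partial\Omega|\le\kappa_0$, and let $I$ be a non-empty set of level-$j$ items, each with an anchor in $Q\cap\Omega$. Then $Q$ has an $\Omega$-modification $Q'$ with*
$$p_I(Q'\cap\Omega)\ge\ell^{-c_1j}\,w(I)^{-\theta}.$$

*Proof.* We use induction on $j$. For $j=0$, take $Q'=Q$. Let $j\ge1$. Modifications in non-overlapping regions can be performed one after another, since each keeps the nodes of the tour in the other regions.

**Step 1: Clusters.** By F1, pass to $q$ items with weights in $[a,2a)$ that carry an $\Omega(1/\ell)$ fraction of $w(I)$. Let $\Pi_i$ partition them by the $\kappa_i$-classes of their anchors.

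Choose $i\in\{0,\dots,i^*-1\}$ uniformly. In each part of $\Pi_i$, choose one part of $\Pi_{i+1}$ in proportion to its size, and call it a *cluster*. By the AM–GM inequality, an item $U$ lies in a cluster with probability
$$\frac1{i^*}\sum_{i<i^*}\frac{|\Pi_{i+1}(U)|}{|\Pi_i(U)|}\ge q^{-\theta}.$$
Fix an outcome in which the clusters contain at least $q^{1-\theta}$ items. Apply Lemma 12 with $\kappa_i$, and intersect the resulting sets with $\Omega$.

We obtain clusters $C$ in non-overlapping regions $\Omega_C\subseteq\Omega$ with $|\partial\Omega_C|\le5\kappa_i$. They carry a $q^{-\theta}\ell^{-O(1)}$ fraction of $w(I)$. Since $qa\le w(I)$, it suffices to find, for each $C$, an $\Omega_C$-modification $Q'$ with
$$p_C(Q'\cap\Omega_C)\ge\ell^{-c_1(j-1)-O(1)}(2a)^{-\theta},\tag{4}$$
where the $O(1)$ term does not depend on $c_1$.

**Step 2: One insertion.** Let $X$ be the anchor of an item of $C$. Run the descent from $C$, and *stop* at the first item that has level 0 or whose anchor is not $2\beta$-connected to $X$. Weight each anchor on each petal by the probability of stopping there.

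We check the hypotheses of Lemma 11 with $\kappa=5\kappa_i$. By Lemma 9(1), the base of each petal of positive weight is $2\beta$-connected to $X$. Next, let $X\in Y$ and $|\partial Y|\le5\gamma\kappa_i<\kappa_{i+1}$. Then $Y$ contains the anchors of all items of $C$. By Lemma 9(2), the descent uses a petal whose tour is not inside $Y$ with probability at most $jk^{-1/4}\le1/2$.

Lemma 11 gives an $\Omega_C$-modification $Q_1$ such that the descent stops at an anchor in $Q_1\cap\Omega_C$ with probability $\ell^{-O(1)}$. If items of level 0 account for half of this probability, then (4) holds. So assume that hub anchors account for half of it.

**Step 3: Blocks.** Group these stopping outcomes by the $2\beta$-class of the anchor. Each such class is separated from the class of $X$ by fewer than $2\beta$ edges. Every petal with a stopping anchor in the class crosses this cut, so there are at most $2\beta\Delta$ such petals. Keep only the outcomes on the petal $\pi$ that contributes most to the class. Their items form a *block* $B\subseteq I(\pi)$. Blocks have three properties:

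* Given that the descent stops in $B$, its item is distributed in proportion to weight.
* We have $w(B)\le2a$, by (2).
* The descent stops in $B$ with probability at most $1/k$, since each bundle has at least $k$ petals.

Apply Lemma 12 to the classes of the blocks, and intersect the resulting sets with $\Omega_C$. Discard the at most $5\kappa_i$ sets that contain an end of an edge of $\partial\Omega_C$. This loses probability at most $5/\sqrt k$, so probability $\ell^{-O(1)}$ remains.

Each remaining set has at most $8\beta=\kappa_0$ boundary edges, and its block has level less than $j$. We apply the induction hypothesis to the blocks one after another. Given that the descent stops in one of them, it ends on the resulting tour inside $\Omega_C$ with probability at least $\ell^{-c_1(j-1)}(2a)^{-\theta}$. This proves (4). ∎

*Proof of Lemma 3.* Apply Lemma 13 to $Q^*$, the set $I$ of level-$j$ items it collects, and the set $\Omega$ of all nodes. By (3), the resulting tour has at least
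$$w(I)\,\ell^{-c_1j}n^{-\theta}\ge w_j(Q^*)/\ell^{O(d)}$$
vertices. It lies in $\Gamma$, so its load is at most $K$. ∎

## 6 From a Long Tour to a Long Path

In this section, we prove Lemma 4. Let $R_X^+$ consist of $R_X$ and the at most $K$ vertices at which the given tour uses a port of $X$.

A *chain* is a sequence of distinct vertices in which consecutive vertices are joined by a *link*. A link is either an edge of $H$ or a *jump* between two vertices of a specified set $R_X^+$. An Euler circuit of the tour gives a chain on $m$ vertices. We first thin this chain, and then replace its jumps by paths.

### 6.1 Thinning the Chain

**Lemma 14.** *For every $p\in(0,1]$, there are vertex sets $Z_0,Z_1,\dots$, each with at most $4k$ vertices in every $R_X^+$, with the following property. If each $Z_i$ with $i\ge1$ is selected independently with probability $p$, then $Z_0$ and the selected sets contain a chain whose expected number of links is at least $(m-1)(p/\ell^3)^{d+1}$.*

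*Proof.* We maintain a chain in which some links are *active* and have a *value*. Initially, all links are active with value 1.

A stage begins by applying F1 to keep $q$ active links with values within a factor of 2. The other links become inactive.

An *$X$-interval* is a part of the chain with both ends in $R_X^+$. It is *rich* if it contains at least $2k+1$ vertices of $R_X^+$. Its *span* is the number of the $q$ links that were between its ends at the start of the stage. To *erase* an interval is to replace it by an inactive jump. Erasing changes no spans and creates no rich intervals.

First, erase intervals of span 0 that have an inner vertex, as long as there are any. Now every rich interval has span at least $k$. For $B=k,2k,4k,\dots$ up to $n$, suppose that no rich interval has span less than $B$, and consider the rich intervals of span less than $2B$.

* If together they contain fewer than $q/(4\ell)$ active links, erase them one at a time until none remains, and pass to the next $B$.
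* Otherwise, a minimal subfamily with the same union splits into two link-disjoint families. One of these contains at least $q/(8\ell)$ active links. *Fold* each of its intervals into an active jump, whose value is $p$ times the value of the interval. Make all other links of the chain inactive, and start a new stage.

Each folded interval has span at least $k$, so at most $q/k$ active links remain. It also has at most $4k$ vertices in every $R_Y^+$. Otherwise it would contain two link-disjoint rich intervals, each of span at least $B$. The inner vertices of each folded interval form one set $Z_i$.

Within $d+1$ stages, some stage folds nothing. It keeps at least half of its active links and leaves no rich interval. Let $Z_0$ be the vertex set of this last chain. Each stage keeps an $\Omega(p/\ell^2)$ fraction of the total value.

Now recursively unfold the jumps whose sets are selected. By induction, the expected number of links produced by an active link is at least its value. ∎

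### 6.2 Routing the Jumps

*Proof of Lemma 4.* On the router of $X$, consider the random walk that takes each incident edge with probability $1/(2\Lambda)$ and otherwise stays put. Its transition matrix is symmetric. By Cheeger's inequality, its spectral gap is $\Omega(\ell^{-16})$. So after $h=\ell^{18}$ steps, it is at any given vertex with probability at least $1/(2|R_X|)$. A walk from $u\in R_X^+\setminus R_X$ first takes a uniform one of the $K$ edges stored for the list $(u,X)$, and then makes $h$ steps.

For $x\ne u$, let $f_X(u,x)$ be the probability that the walk from $u$ visits $x$, and put $f_X(u,u)=0$. Then
$$f_X(u,x)\le\frac{2h}K,\qquad\sum_xf_X(u,x)\le3h,\qquad\sum_{u\in R_X^+}f_X(u,x)\le3h.$$
The first bound holds because each step enters $x$ with probability at most $1/K$. The last holds because the matrix is doubly stochastic and the walks together put initial mass at most 2 on each vertex of $R_X$.

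Apply Lemma 14 with $p=1/(10^4sh^2)$, and let $Z$ be the vertex set of the resulting chain. Put $\eta=1/(1000sh)$. We claim that, with probability at least $1-n^{-5}$, for all $X$, $u\in R_X^+$ and $x\in R_X$,
$$\sum_{x'\in Z}f_X(u,x')\le\eta\qquad\text{and}\qquad\sum_{u'\in Z\cap R_X^+}f_X(u',x)\le\eta.\tag{5}$$
In each sum, the selected sets contribute at most $3hp<\eta/3$ in expectation. Each single set, including $Z_0$, contributes at most $8kh/K\le\eta/\ell^2$. A Chernoff bound proves the claim. We can therefore fix a chain with at least $m/\ell^{O(d)}$ vertices that satisfies (5).

Independently for each jump $uv$, with hub $X$, choose a uniform vertex of $R_X$. Join the walks from $u$ and from $v$, each conditioned on ending there. The joined walk visits $x\notin\{u,v\}$ with probability at most $2f_X(u,x)+2f_X(v,x)$.

There are two kinds of bad events: a walk meets $Z$ outside its two ends, or two walks meet outside $Z$. By (5), an event of the first kind has probability at most $4\eta$. A vertex outside $Z$ lies in at most $s$ routers, and each vertex of $Z$ is an end of at most two jumps. So a vertex outside $Z$ is visited by at most $4s\eta$ walks in expectation. The bad events involving one jump therefore have total probability at most
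$$4\eta+12h\cdot4s\eta<1/8.$$

Each bad event involves at most two jumps, so F6 gives an outcome with no bad event. Shorten each walk to a path and substitute it for its jump. The result is a path in $H$ through all of $Z$. ∎

## 7 Conclusion

With polylogarithmically many passes, undirected **Longest Path** can be approximated within any fixed power of $n$ in semi-streaming space, and within a polylogarithmic factor in space $\tilde O(n^{1+\epsilon})$. We leave two questions open.

First, our analysis loses a polylogarithmic factor at each of $O(\log n/\log D)$ levels. Can this loss be made constant? That would give an $n^{o(1)}$-approximation in semi-streaming space and a constant-factor approximation in space $\tilde O(n^{1+\epsilon})$.

Second, how many passes are needed? In particular, does a number of passes depending only on $\delta$ suffice for a semi-streaming $n^\delta$-approximation?

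## References

* [ABLLW25] S. Assadi, A. Bernstein, Z. Langley, L. C. Lau, R. Wang. Streaming and communication complexity of load-balancing via matching contractors. SODA 2025. arXiv:2410.16094.
* [AFM25] S. Alipour, E. Farokhnejad, T. Mömke. Improved approximation algorithms for (1,2)-TSP and Max-TSP using path covers in the semi-streaming model. arXiv:2501.04813.
* [AN26] S. Alipour, A. Nowzari. Sublinear-time and semi-streaming algorithms for path cover and TSP. arXiv:2610.18701.
* [Ass24] S. Assadi. A simple $(1-\epsilon)$-approximation semi-streaming algorithm for maximum (weighted) matching. SOSA 2024. arXiv:2307.02968.
* [BFU99] A. Broder, A. Frieze, E. Upfal. Static and dynamic path selection on expander graphs: a random walk approach. *Random Structures & Algorithms*, 1999.
* [Cla95] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM*, 1995.
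* [JST11] H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
* [Kar79] R. Karp. A patching algorithm for the nonsymmetric traveling-salesman problem. *SIAM J. Comput.*, 1979.
* [Kar99] D. Karger. Random sampling in cut, flow, and network design problems. *Math. Oper. Res.*, 1999.
* [KMR97] D. Karger, R. Motwani, G. Ramkumar. On approximating the longest path in a graph. *Algorithmica*, 1997.
* [KRV09] R. Khandekar, S. Rao, U. Vazirani. Graph partitioning using single commodity flows. *J. ACM*, 2009.
* [KSS16] L. Kliemann, C. Schielke, A. Srivastav. A streaming algorithm for the undirected longest path problem. ESA 2016.
* [KT25] C. Konrad, C. Trehan. Constructing long paths in graph streams. arXiv:2508.16022.
* [MR02] M. Molloy, B. Reed. *Graph Colouring and the Probabilistic Method*. Springer, 2002.
* [MZ26] J. Ma, Z. Zhao. Linear circumference in vertex-transitive graphs. arXiv:2610.02053.
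* [SV26] L. Segal, J. Verstraëte. Polynomial length cycles in tough graphs. arXiv:2609.16398.

## A Technical Lemmas

*Proof of Lemma 1.* We balance the degrees by sampling and then use the standard expander decomposition.

Discard the edges at vertices of degree less than $m/(2n)$, pass to a bipartite subgraph, and bucket the vertices by their original degrees. This gives disjoint sets $A,B$ and numbers $K\le a\le a'$ such that:

* degrees are at most $a$ in $A$ and at most $a'$ in $B$, where $a'\le2m$;
* $|A|\le4m/a$ and $|B|\le4m/a'$;
* at least $m/(5\ell^2)$ edges join $A$ and $B$.

Keep each vertex of $A$ with probability $p=\min\{1,\ell^4a/a'\}$, obtaining $A'$. For a family $\mathcal R$ of disjoint subsets of $B$, let $g_{\mathcal R}(t)$ be the largest number of neighbors of $t$ in one member. With positive probability, all of the following hold:

* the bipartite graph on $A'\cup B$ has at least $pm/(10\ell^2)$ edges, at most $20pm/a$ vertices, and maximum degree at most $\Lambda=2\ell^4a$;
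* for every $\mathcal R$,
$$\sum_{t\in A'}g_{\mathcal R}(t)\le2p\sum_{t\in A}g_{\mathcal R}(t)+O(pm/\ell^3).\tag{6}$$

This is immediate if $p=1$. Otherwise, the bound on vertices follows from Markov's inequality, and the other bounds from Chernoff's. For (6), take a union bound over at most $(n+1)^{|B|}$ families. The terms are at most $a$, so the additive error is $O(a|B|\ell)=O(pm/\ell^3)$.

Split this bipartite graph repeatedly along cuts that violate Definition 1. Charge each cut to its smaller side. In total, we remove at most $\ell^{-8}\Lambda\cdot\ell\cdot20pm/a=O(pm/\ell^3)$ edges. The parts with at least two vertices are routers, and they contain $\Omega(pm/\ell^2)$ edges.

Let $\mathcal R$ consist of their intersections with $B$. By (6), $\sum_{t\in A}g_{\mathcal R}(t)=\Omega(m/\ell^2)$. For $t\in A$, let $f(t)$ be a router that attains $g_{\mathcal R}(t)$, and define $f$ arbitrarily elsewhere. ∎

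*Proof of Lemma 8.* Write $S=S_U$. We first use a standard exchange argument to show that, if $Z$ meets every path of $N_0[U]$ between $A\subseteq S$ and $B\subseteq S$, then
$$\operatorname{cap}(Z)\ge\min\{\operatorname{cap}(A),\operatorname{cap}(B)\}.\tag{7}$$
No component of $N_0[U]-Z$ meets both $A$ and $B$. By symmetry, assume that the union $U_1$ of those meeting $A$ has at most $|U|/2$ nodes. Let $S'=(S\setminus U_1)\cup Z$. Every component of $N_0[U]-S'$ lies in $U_1$ or avoids $S$, so it has at most $|U|/2$ nodes. By the choice of $S$,
$$\operatorname{cap}(S)\le\operatorname{cap}(S')\le\operatorname{cap}(S)-\operatorname{cap}(A)+\operatorname{cap}(Z),$$
which gives (7).

Place $\operatorname{cap}(x)$ tokens on each $x\in S$, and discard one if the total is odd. Consider any bisection of the tokens. First match opposite tokens on the same node. By (7) and the max-flow min-cut theorem, the remaining tokens can be matched across the bisection by paths that use each node $x$ at most $\operatorname{cap}(x)$ times. Every edge has a vertex as an end, so it is used at most once.

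By F5, $O(\ell^2)$ of these matchings form a graph of edge expansion $\Omega(1)$ on the tokens. Let $W_U$ be the union of their paths. The degree bound is immediate. If both sides of a cut contain at least $c$ tokens, then $\Omega(c)$ of the paths cross it, and each edge lies on $O(\ell^2)$ paths. Hence the cut has $\Omega(c/\ell^2)$ edges in $W_U$. ∎
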